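\documentclass{llncs}

\usepackage{amssymb,amsmath,boxedminipage,tikz}
\usepackage[T1]{fontenc}

\newcommand{\dia}{\hfill{$\diamond$}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}
\newcommand{\SFVS}{\textsc{Subset Feedback Vertex Set}}
\newcommand{\SOCT}{\textsc{Subset Odd Cycle Transversal}}
\newcommand{\problemdef}[3]{
\begin{center}\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & #2\\
\textit{Question:} & #3
\end{tabular}
\end{boxedminipage}\end{center}}
\newtheorem{open}{Open Problem}

\title{A Short Proof of the Dichotomies for\\ Subset Transversals in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brettell, Johnson, Paesani and Paulusma classified the complexity of \SFVS\ and \SOCT\ on $H$-free graphs for all graphs $H$ other than $sP_1+P_4$ with $s\geq 1$. We give a short proof of both classifications. It rests on one observation: in an $(sP_1+P_4)$-free graph, the vertices with at most one neighbour in a given independent set of size $s+4$ induce a cograph. The proof also covers the excluded graphs $H$. For \SOCT, these cases appear to be new.
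\end{abstract}

\section{Introduction}

In a subset transversal problem we are given a graph $G=(V,E)$ and a set $T\subseteq V$ of \emph{terminals}, and we must delete few vertices so as to destroy certain subgraphs that contain a terminal. A cycle through a terminal, induced or not, is a \emph{$T$-cycle}. Terminals may themselves be deleted. We consider two problems of this kind.

\problemdef{Subset Feedback Vertex Set}{a graph $G$, a set $T$ of terminals and an integer $k$.}{can all $T$-cycles be destroyed by deleting at most $k$ vertices?}

\problemdef{Subset Odd Cycle Transversal}{a graph $G$, a set $T$ of terminals and an integer $k$.}{can all $T$-cycles of odd length be destroyed by deleting at most $k$ vertices?}

\noindent
Taking $T=V$ gives {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal}, so both problems are \NP-hard. We write $H\ssi G$ if $H$ is isomorphic to an induced subgraph of $G$, and otherwise call $G$ \emph{$H$-free}. The question is which graphs $H$ make the problems tractable on $H$-free graphs.

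\medskip
\noindent
{\bf Existing Results.}
Hardness results for the case $T=V$ dispose of every graph $H$ that is not a \emph{linear forest}, that is, a disjoint union of paths.

\begin{theorem}[\cite{CHJMP18,Mu17,Po74}]\label{t-known}
If $H$ is not a linear forest, then {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} are \NP-complete on $H$-free graphs.
\end{theorem}

\noindent
Fomin et al.~\cite{FHKPV14} showed that \SFVS\ is \NP-complete on split graphs, and Papadopoulos and Tzimas~\cite{PT20} solved it in polynomial time on $sP_1$-free graphs. Brettell, Johnson, Paesani and Paulusma then obtained the classification that we reprove here.

\begin{theorem}[\cite{BJPP22}]\label{t-old}
Suppose that $H$ is not of the form $sP_1+P_4$ with $s\geq1$. If $H=P_4$ or $H\ssi sP_1+P_3$ for some $s\geq 1$, then \SFVS\ and \SOCT\ can be solved in polynomial time on $H$-free graphs. For all other such $H$, both are \NP-complete on $H$-free graphs.
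\end{theorem}

\noindent
Their proof treats $P_4$-free and $(sP_1+P_3)$-free graphs separately. Its hardest part, \SOCT\ on $(sP_1+P_3)$-free graphs, takes thirteen claims and three levels of cases. Paesani, Paulusma and Rz\k{a}\.{z}ewski~\cite{PPR22} later solved \SFVS\ on $(sP_1+P_4)$-free graphs, using an algorithm of Bergougnoux, Papadopoulos and Telle~\cite{BPT20} for graphs of bounded mim-width. For \SOCT\ these cases are still listed as unresolved in~\cite{BOPPRL25}, and we know of no later solution. More is known when $T=V$; see~\cite{ALLRSS25,GLMN26,HSSW24}.

\medskip
\noindent
{\bf Our Results.}
We prove the following theorem.

\begin{theorem}\label{t-main}
If $H\ssi sP_1+P_4$ for some $s\geq 0$, then \SFVS\ and \SOCT\ can be solved in polynomial time on $H$-free graphs. For every other graph $H$, both are \NP-complete on $H$-free graphs.
\end{theorem}

\noindent
An induced subgraph of $sP_1+P_4$ either equals $s'P_1+P_4$ or is an induced subgraph of $s'P_1+P_3$, for some $s'\geq0$. Hence Theorem~\ref{t-main} contains Theorem~\ref{t-old}. Apart from Theorem~\ref{t-known}, which is also used in~\cite{BJPP22}, our proof relies only on textbook facts about cographs, connectivity and {\sc Vertex Cover}.

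The simplification comes from Lemma~\ref{l-key}: in an $(sP_1+P_4)$-free graph, the vertices with at most one neighbour in a large independent set \emph{together} induce a cograph. We never need to examine how these vertices attach to each other. For \SFVS, this puts every solution with many terminals inside a cograph, up to a constant number of vertices. For \SOCT, just one further shape of solution can occur, and two cographs suffice for it.

Several ingredients come from earlier work. The treatment of solutions with few terminals is from~\cite{BJPP22,PT20}. Guessing an independent set of terminals, and distinguishing vertices with one neighbour in it from those with more, is the starting point of~\cite{BJPP22}. The closest precedent for Section~\ref{s-easy} is~\cite{PPR22}, which reaches a cograph with a bounded number of extra vertices by guessing vertices of small degree in the solution, along with their neighbours. Guessing a small dominating set of a bipartite piece, and then exchanging the piece for one that we can compute, is an idea used for $P_5$-free graphs in~\cite{ALLRSS25}. In work on colouring, Rz\k{a}\.{z}ewski~\cite{Rz26} also splits off a cograph from an $(sP_1+P_4)$-free graph by means of a large independent set.

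Section~\ref{s-pre} fixes notation, and Section~\ref{s-easy} contains the part common to both algorithms. Sections~\ref{s-sfvs} and~\ref{s-soct} deal with the two problems, and Section~\ref{s-con} lists some open questions.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. We write $P_r$ for the path on $r$ vertices, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$. For a set $U$ of vertices of the input graph $G=(V,E)$, the set $N[U]$ consists of $U$ and all vertices with a neighbour in $U$, and $N(U)=N[U]\setminus U$. Neighbourhoods are always taken in $G$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A \emph{block} is a maximal connected subgraph with no cutvertex of its own. We identify blocks and components with their vertex sets.

A \emph{cograph} is a $P_4$-free graph. Every non-empty cograph $G[L]$ has a \emph{cotree}, which can be found in polynomial time~\cite{CLS81,CPS85}. This is a rooted binary tree whose nodes are subsets of $L$. The root is $L$, the leaves are the singletons, and each internal node is partitioned by its two children, which are complete or anti-complete to each other. Thus there are fewer than $2|L|$ nodes, and each vertex of $L$ outside a node $M$ is complete or anti-complete to $M$. A maximum independent set of $G[L]$ can be computed from the leaves upwards: unite the sets found for two anti-complete children, and keep the larger set for two complete children.

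\begin{lemma}\label{l-node}
Let $G[L]$ be a cograph and let $C\subseteq L$ be a non-empty set such that $G[C]$ is connected. Then every cotree of $G[L]$ has a node $M\supseteq C$ with $N[M]\cap L\subseteq N[C]$.
\end{lemma}

\begin{proof}
Let $M$ be the smallest node containing $C$. If $M$ is a leaf, then $M=C$. Otherwise $C$ meets both children of $M$. As $G[C]$ is connected, the children are complete to each other, so $M\subseteq N[C]$. A vertex of $L\setminus M$ with a neighbour in $M$ is complete to $M$, so it also lies in $N[C]$. \qed
\end{proof}

To handle both problems at once, we call a cycle \emph{relevant} if it is odd, when the problem is \SOCT, and we call every cycle relevant when the problem is \SFVS. A set $F\subseteq V$ is \emph{feasible} if $G[F]$ has no relevant $T$-cycle. In either problem, the task is to find a largest feasible set. From now on, $s\geq 0$ is a fixed integer and
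\[p=s+4.\]
The first part of the next lemma appears in~\cite{BJPP22}; we add a bound on the length of the cycle.

\begin{lemma}\label{l-block}
A set $F$ is infeasible if and only if some block of $G[F]$ contains both a terminal and a relevant cycle. If $G$ is $(sP_1+P_4)$-free, then every infeasible set has an infeasible subset of size at most $6p$.
\end{lemma}

\begin{proof}
Every cycle lies in a block, which gives one direction. Conversely, suppose that a block $D$ contains a terminal $t$ and a relevant cycle, and let $C$ be a shortest relevant cycle in $D$. Then $C$ is induced, as a chord would split it into two shorter cycles, one of them relevant. If $t$ is on $C$, then $C$ is a relevant $T$-cycle. Otherwise, as $D$ is $2$-connected, it contains two paths from $t$ to $C$ that share only $t$ and meet $C$ only in their last vertices. By taking shortcuts, we may assume that each path is induced. Closing the two paths with either arc of $C$ gives a $T$-cycle. If $C$ is odd, these two $T$-cycles differ in parity. So in both problems one of them is relevant.

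The $T$-cycle that we found is covered by one induced cycle and at most two induced paths. As $sP_1+P_4\ssi P_{2s+4}$, each of these has at most $2p$ vertices when $G$ is $(sP_1+P_4)$-free. \qed
\end{proof}

\noindent
In particular, feasibility can be tested in polynomial time in any graph, so both problems belong to \NP.

\section{Easy Sets}\label{s-easy}

In this section $G$ is $(sP_1+P_4)$-free, and all statements hold for both problems. For an independent set $I$, we define
\[L(I)=\{v\in V : v \text{ has at most one neighbour in } I\}.\]

\begin{lemma}\label{l-key}
If $I$ is an independent set with $|I|\geq p$, then $G[L(I)]$ is a cograph.
\end{lemma}

\begin{proof}
The closed neighbourhood of any vertex of $L(I)$ contains at most one vertex of $I$. Hence an induced $P_4$ in $G[L(I)]$ would be disjoint from and anti-complete to at least $p-4=s$ vertices of $I$, giving an induced $sP_1+P_4$. \qed
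\end{proof}

The next lemma could be deduced from the clique-width theorem of Courcelle, Makowsky and Rotics~\cite{CMR00}. We prove it directly, by a standard finite-state argument.

\begin{lemma}\label{l-dp}
Let $K,L\subseteq V$ be such that $|K|\leq p^3$ and $G[L]$ is a cograph. In polynomial time we can find a largest feasible set $F$ with $K\subseteq F\subseteq K\cup L$, or conclude that there is none.
\end{lemma}

\begin{proof}
We may assume that $L$ is non-empty and disjoint from $K$. Give each vertex of $L$ a label that records its neighbours in $K$ and whether it is a terminal. The \emph{profile} of a set $U\subseteq L$ is the set of labelled graphs $G[U']$ with $U'\subseteq U$ and $|U'|\leq 6p$, taken up to label-preserving isomorphism. The number of profiles is bounded in terms of $s$, and the profile of a given set can be computed in polynomial time.

For each node $M$ of a cotree of $G[L]$, and each profile that occurs among the subsets of $M$, we store one largest subset of $M$ with that profile. This is trivial at a leaf. Suppose that $M$ has children $M_1$ and $M_2$. They are complete or anti-complete to each other, so for $U_1\subseteq M_1$ and $U_2\subseteq M_2$, the profile of $U_1\cup U_2$ depends only on the profiles of $U_1$ and $U_2$. It therefore suffices to examine the unions of a set stored at $M_1$ with a set stored at $M_2$.

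By Lemma~\ref{l-block}, the profile of $U$ determines whether $K\cup U$ is feasible. So we return a largest feasible set $K\cup U$ with $U$ stored at the root, if there is one. \qed
\end{proof}

We call a feasible set $F$ \emph{easy} if
\begin{enumerate}
\item[(a)] $|F\cap T|<2p$, or
\item[(b)] $|F\setminus L(I)|\leq p^3$ for some independent set $I$ of $G$ of size $p$.
\end{enumerate}

\begin{lemma}\label{l-easy}
In polynomial time we can find a feasible set that is at least as large as every easy set.
\end{lemma}

\begin{proof}
The set $V\setminus T$ is feasible. If $F$ satisfies (a) and $|F|\geq|V\setminus T|$, then $F$ omits at most $|F\cap T|<2p$ non-terminals. So for (a), we test all sets that differ from $V\setminus T$ in fewer than $4p$ vertices. For (b), we try every independent set $I$ of size $p$ and every set $K$ of at most $p^3$ vertices, and apply Lemma~\ref{l-dp} to $K$ and $L(I)$, as Lemma~\ref{l-key} allows. We return the largest feasible set found. \qed
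\end{proof}

\begin{lemma}\label{l-pair}
If a feasible set $F$ is not easy, then two terminals in $F$ have at least $p$ common neighbours in $F$.
\end{lemma}

\begin{proof}
The graph $G[F\cap T]$ has no odd cycle and has at least $2p$ vertices, so it contains an independent set $I$ of size $p$. As (b) fails, more than $p^3$ vertices of $F$ have two or more neighbours in $I$. But $I$ contains fewer than $p^2$ pairs. \qed
\end{proof}

\section{Subset Feedback Vertex Set}\label{s-sfvs}

For this problem nothing more is needed.

\begin{theorem}\label{t-sfvs}
For each fixed $s\geq 0$, there is a polynomial-time algorithm for \SFVS\ on $(sP_1+P_4)$-free graphs.
\end{theorem}

\begin{proof}
Two terminals with two common neighbours lie on a $T$-cycle. So by Lemma~\ref{l-pair} every feasible set is easy, and Lemma~\ref{l-easy} finds a largest one. \qed
\end{proof}

\section{Subset Odd Cycle Transversal}\label{s-soct}

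We begin with the hardness result for split graphs, that is, graphs whose vertices can be partitioned into a clique and an independent set. It is due to~\cite{FHKPV14} for \SFVS\ and to~\cite{BJPP22} for \SOCT. We include the reduction used in~\cite{BJPP22}, which serves for both problems.

\begin{theorem}\label{t-split}
Both problems are \NP-complete on split graphs.
\end{theorem}

\begin{proof}
Let $(Q,k)$ be an instance of {\sc Vertex Cover}. Turn $V(Q)$ into a clique and, for each edge $uv$ of $Q$, add a terminal adjacent to $u$ and $v$ only. The result is a split graph. Deleting a vertex cover of $Q$ leaves each terminal with degree at most~$1$, and so destroys all $T$-cycles. Conversely, a set that meets all odd $T$-cycles meets the triangle at each terminal. Replacing each terminal in this set by one of its neighbours gives a vertex cover of $Q$ that is no larger. \qed
\end{proof}

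We now return to an $(sP_1+P_4)$-free graph $G$, and take the relevant cycles to be the odd ones. Feasible sets that are not easy have the shape shown in Figure~\ref{f-shape}.

\begin{lemma}\label{l-shape}
Let $F$ be a feasible set that is not easy. Then $G[F]$ has a bipartite block $D$, with partition classes $X$ and $Y$, such that $|X|,|Y|\geq p$ and $G[F\setminus D]$ has fewer than $p$ components. Each of these components has at most one neighbour in $D$.
\end{lemma}

\begin{proof}
The two terminals given by Lemma~\ref{l-pair} and their common neighbours in $F$ induce a $2$-connected graph, so they lie in one block $D$ of $G[F]$. By Lemma~\ref{l-block}, this block is bipartite. Name its classes so that $Y$ contains the common neighbours; then $|Y|\geq p$. As $D$ is a block, no component of $G[F\setminus D]$ has two neighbours in $D$.

We use twice more that (b) fails. First take $I\subseteq Y$ of size $p$. Then $F\setminus L(I)\subseteq X$, so $|X|>p^3\geq p$. Next, suppose that $G[F\setminus D]$ has at least $p$ components. Form $I$ by taking one vertex from each of $p$ of them. A vertex of $F\setminus L(I)$ has neighbours in two of these components, so it lies in $D$ and is their unique neighbour there. Hence $|F\setminus L(I)|\leq p$, a contradiction. \qed
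\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.7]
\draw (0,1.6) rectangle (6,2.6) (0,-0.6) rectangle (6,0.4);
\draw[fill=gray!20] (3.6,1.6) rectangle (6,2.6) (3.6,-0.6) rectangle (6,0.4);
\draw (0.8,0.4)--(1.6,1.6)--(2.4,0.4)--(3.2,1.6)--(4.2,0.4)--(5,1.6);
\node[left] at (0,2.1) {$X$}; \node[left] at (0,-0.1) {$Y$};
\node at (4.1,2.1) {$A$}; \node at (4.1,-0.1) {$B$};
\foreach \m/\y in {1/2.1,2/-0.1}{
 \draw (8.3,\y+0.25)--(5.6,\y)--(8.3,\y-0.25);
 \draw[fill=white] (8.7,\y) ellipse (0.8 and 0.45);
 \draw[dashed] (9,\y) ellipse (1.5 and 0.8);
 \fill (5.6,\y) circle (3pt);
 \node[left] at (5.6,\y) {$c_{\m}$};
 \node at (8.7,\y) {$C_{\m}$};
 \node[right] at (10.5,\y) {$V_{\m}$};}
\end{tikzpicture}
\caption{A feasible set that is not easy: a bipartite block $D=X\cup Y$ and a few components $C_i$. The algorithm guesses the small sets $A$ and $B$, the vertices $c_i$, and a region $V_i$ around each $C_i$. It then optimizes each part separately.}\label{f-shape}
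\end{figure}

\begin{theorem}\label{t-soct}
For each fixed $s\geq 0$, there is a polynomial-time algorithm for \SOCT\ on $(sP_1+P_4)$-free graphs.
\end{theorem}

\begin{proof}
For every independent set $I$ with $p\leq|I|\leq 2p$, fix a cotree of $G[L(I)]$; it exists by Lemma~\ref{l-key}. A \emph{guess} consists of
\begin{itemize}
\item disjoint independent sets $A$ and $B$ with $p\leq|A|,|B|\leq 2p$;
\item an integer $r$ with $0\leq r<p$; and
\item for each $i\in\{1,\ldots,r\}$, a vertex $c_i\in A\cup B$, a node $M_i$ of the cotree of $G[L(A)]$, and a node $M_i'$ of the cotree of $G[L(B)]$.
\end{itemize}
There are polynomially many guesses. For each one we do the following.
\begin{enumerate}
\item Let $V_i=M_i\cap M_i'$. Using Lemma~\ref{l-dp}, find a largest set $W_i\subseteq V_i\setminus\{c_i\}$ such that $W_i\cup\{c_i\}$ is feasible. Let $W=W_1\cup\cdots\cup W_r$.
\item Find largest independent sets
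\[X'\subseteq N(B)\setminus N[A\cup W]\quad\text{and}\quad Y'\subseteq N(A)\setminus N[B\cup W].\]
This takes polynomial time, as the two sets on the right lie in $L(A)$ and $L(B)$, respectively, and so induce cographs.
\item Record $F'=(A\cup X')\cup(B\cup Y')\cup W$ if it is feasible.
\end{enumerate}
We output the largest set among those recorded and the one given by Lemma~\ref{l-easy}.

To prove correctness, let $F$ be a largest feasible set. We may assume that $F$ is not easy. Take $D$, $X$ and $Y$ from Lemma~\ref{l-shape}, and let $C_1,\ldots,C_r$ be the components of $G[F\setminus D]$. Choose $c_i\in D$ with $N(C_i)\cap D\subseteq\{c_i\}$.

\medskip
\noindent
{\it Claim 1: There is a set $S\subseteq D$ with $|S|\leq p$ and $D\subseteq N[S]$.}

\smallskip
\noindent
{\it Proof of Claim 1.}
If some $P\subseteq D$ induces a $P_4$, then we add to $P$ a maximal independent subset of $D\setminus N[P]$, which has fewer than $s$ vertices. Otherwise $G[D]$ is a connected cograph. The two children of the root of its cotree are then complete to each other, and we take one vertex from each. \dia

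\medskip
\noindent
Choose $A\subseteq X$ and $B\subseteq Y$ with $p\leq|A|,|B|\leq 2p$ such that $A\cup B$ contains $S$ and $c_1,\ldots,c_r$. We have $X\subseteq L(A)$ and $Y\subseteq L(B)$. Every vertex of $C_i$ has at most one neighbour in $D$, so $C_i\subseteq L(A)\cap L(B)$. In particular, $F\subseteq L(A)\cup L(B)$. Let $M_i$ and $M_i'$ be the nodes that Lemma~\ref{l-node} gives for $C_i$ in the cotrees of $G[L(A)]$ and $G[L(B)]$. This defines a guess, and for this guess
\begin{equation}\label{e-region}
C_i\subseteq V_i\quad\text{and}\quad N[V_i]\cap\bigl(L(A)\cup L(B)\bigr)\subseteq N[C_i].
\end{equation}

\noindent
{\it Claim 2: $N[V_i]\cap F\subseteq C_i\cup\{c_i\}$, and $N[V_i]\cap V_j=\emptyset$ for $j\neq i$.}

\smallskip
\noindent
{\it Proof of Claim 2.}
By~\eqref{e-region}, we have $N[V_i]\cap F\subseteq N[C_i]\cap F\subseteq C_i\cup\{c_i\}$. Applied to~$j$, this shows that $C_i$ is disjoint from $N[V_j]$, or equivalently, that $V_j$ is disjoint from $N[C_i]$. As $V_j\subseteq L(A)$, it follows from~\eqref{e-region} that $V_j$ is disjoint from $N[V_i]$. \dia

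\medskip
\noindent
By Claim~2 and the choice of $X'$ and $Y'$, the sets $A,B,X',Y',W_1,\ldots,W_r$ are pairwise disjoint, and $W_i$ has no neighbour in $F'\setminus W_i$ except possibly $c_i$. So every cycle of $G[F']$ lies either in one of the feasible sets $W_i\cup\{c_i\}$, or in the union of the two independent sets $A\cup X'$ and $B\cup Y'$. Hence $F'$ is feasible.

It remains to compare sizes. The set $C_i$ is a candidate for $W_i$ in Step~1, so $|W_i|\geq|C_i|$. The independent set $X\setminus A$ is disjoint from $N[A]$. It lies in $N(B)$ because $S\subseteq A\cup B$. It is also disjoint from $N[W]$, by Claim~2 and because every $c_i$ lies in $A\cup B$. So it is a candidate for $X'$ in Step~2, and $|X'|\geq|X\setminus A|$. By symmetry, $|Y'|\geq|Y\setminus B|$. Adding these inequalities gives $|F'|\geq|F|$. \qed
\end{proof}

We can now put the pieces together.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
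{\it If $H\ssi sP_1+P_4$ for some $s\geq 0$, then \SFVS\ and \SOCT\ can be solved in polynomial time on $H$-free graphs. For every other graph $H$, both are \NP-complete on $H$-free graphs.}

\begin{proof}
Both problems are in \NP\ by Lemma~\ref{l-block}. If $H$ is not a linear forest, then Theorem~\ref{t-known} applies with $T=V$. If $2P_2\ssi H$, then Theorem~\ref{t-split} applies, as split graphs are $2P_2$-free. Otherwise $H$ is a linear forest in which at most one path has an edge, and that path has at most four vertices. Then $H\ssi sP_1+P_4$ for some $s\geq 0$, and Theorems~\ref{t-sfvs} and~\ref{t-soct} apply. \qed
\end{proof}

\section{Conclusions}\label{s-con}

We have reproved the classifications of~\cite{BJPP22} and removed their exceptional cases. We aimed for a short proof rather than fast algorithms: the running times are $f(s)\cdot n^{O(p^3)}$ on $n$-vertex graphs, where $f$ grows quickly because of the number of profiles in Lemma~\ref{l-dp}.

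\begin{open}
On $(sP_1+P_4)$-free graphs, can either problem be solved in time $f(s)\cdot n^{O(1)}$ for some function $f$?
\end{open}

\noindent
Our algorithms use the fact that all vertices have equal weight only for easy sets of type~(a). This use cannot be avoided unless ${\sf P}=\NP$, because the weighted versions of both problems are \NP-complete on $5P_1$-free graphs~\cite{BJP22,PT20}. The weighted version of \SFVS\ was classified in~\cite{PPR22}. To our knowledge, the following question from~\cite{BJP22,BJPP22} remains open. By the argument above, only solutions that keep a bounded number of terminals still need to be considered.

\begin{open}
Is {\sc Weighted Subset Odd Cycle Transversal} solvable in polynomial time on $H$-free graphs when $H$ is $2P_1+P_3$, $P_1+P_4$ or $2P_1+P_4$?
\end{open}

\end{document}
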